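# All Bringmann–Kane identities for diagonal ternary forms of class number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Kane verified by computer a list of identities $r_{a,h,N}(n)=d(n)r_a(n)$, with $d$ periodic, for diagonal ternary forms of class number one. We give an explicit necessary and sufficient condition for such an identity, for every such form and every congruence class. The proof uses no computer. It yields new identities and the sharp restriction on the conductor.

## 1. Introduction

Let $Q_a(x)=a_1x_1^2+a_2x_2^2+a_3x_3^2$ and
$$r_{a,h,N}(n)=\#\{x\in\mathbb Z^3: Q_a(x)=n,\ x\equiv h \bmod N\},\qquad r_a=r_{a,0,1}.$$
Let $\mathcal C$ be the set of $a$ for which $Q_a$ is positive definite of class number one. Up to scaling and order it consists of the following 82 triples [JP, LK], where the possible values of $a_3$ follow the semicolon.

> (1,1; 1,2,3,4,5,6,8,9,12,21,24), (1,2; 2,3,4,5,6,8,10,16), (1,3; 3,4,6,9,10,12,18,30), (1,4; 4,6,8,12,24), (1,5; 5,8,10,25,40), (1,6; 6,9,16,18,24), (1,8; 8,16,40), (1,9; 9,12,21,24), (1,10; 30), (1,12; 12), (1,16; 24), (1,21; 21), (1,24; 24), (2,2; 3), (2,3; 3,6,8,9,12,18,48), (2,5; 6,10,15), (2,6; 9,15), (3,3; 4,7,8), (3,4; 4,12,36), (3,7; 7,63), (3,8; 8,12,48,72), (3,10; 30), (5,6; 15), (5,8; 40).

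We study identities
$$r_{a,h,N}(n)=d(n)\,r_a(n)\quad\text{for all }n\ge1,\text{ with }d\text{ periodic.}\tag{$\star$}$$
For $a\in\mathcal C$, the number $r_a(n)$ is an explicit combination of Hurwitz class numbers [BK, KKV]. So each identity $(\star)$ is a class number formula.

### Previous results

- Bringmann and Kane [BK, Theorem 1.1], motivated by a question of Petersson, proved $(\star)$ for tabulated sets $\mathcal S_a$ of pairs $(h,N)$. They checked up to $1.27\cdot10^8$ Fourier coefficients per case. They suggested that such identities should arise only when the coset $h+N\mathbb Z^3$ has class number one.
- Singhal [Si] found 85 further identities that hold outside one square class.
- Bringmann, He and Kane [BHK] proved, in every rank $\ge3$, that a coset of class number one with odd conductor $c$ and $\gcd(\det Q,Q(h),c)=1$ has $c\le81$. They raised the problem of a complete list, noting that their method becomes impractical without these hypotheses.

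To my knowledge, no converse to the theorem of [BK] was known. We determine the largest sets $\mathcal S_a$ for which it is true.

### Definitions

A *pair* $(a,\alpha)$, with $a\in\mathbb Q_{>0}^3$ and $\alpha\in(\mathbb Q/\mathbb Z)^3$, stands for the coset $X=\mathbb Z^3+\alpha$ with the form $Q_a$. We freely rescale $a$, permute coordinates and change their signs. Write $\alpha^{(p)}$ for the $p$-primary part of $\alpha$. Let $W=O(Q_a,\mathbb Z)$. It is the group of signed permutations preserving $Q_a$, and has order 8, 16 or 48.

A *fold* is one of the following operations.

- **(F1)** If $\alpha_j=\pm\frac14$, replace $(a_j;\alpha_j)$ by $(a_j/4;\frac12)$.
- **(F2)** If $i\ne j$, $a_i=a_j$ and $\alpha_i+\epsilon\alpha_j=\frac12$ with $\epsilon=\pm1$, replace $(a_i,a_j;\alpha_i,\alpha_j)$ by $(a_i/2,a_i/2;\frac12,\alpha_i-\epsilon\alpha_j)$.

Each fold increases the number of coordinates equal to $\frac12$ by exactly one. So at most three successive folds are possible. "Folds to" allows zero folds.

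A pair with $a\in\mathcal C$, scaled to be primitive integral, is *basic* if it satisfies the following three conditions.

**(B1)** Let $p$ be an odd prime and $p^\nu$ the largest power of $p$ dividing some $a_j$. Put $J=\{j:p^\nu\mid a_j\}$ and $\bar Q(y)=\sum_{j\in J}p^{-\nu}a_jy_j^2$ on $\mathbb F_p^J$. One of the following holds.

- $\alpha^{(p)}=0$. Put $\omega_p=1$.
- $\alpha^{(p)}=v/p$ with $0\neq v\in\mathbb F_p^J$. Put $\omega_p=\#\{0\ne y\in\mathbb F_p^J:\bar Q(y)=\bar Q(v)\}$.
- $p=3$, $a=(1,1,9)$ and $\alpha^{(3)}=(0,0,k/9)$ with $3\nmid k$. Put $\omega_3=2$.

**(B2)** Write $a_j=2^{\nu_j}u_j$ with $u_j$ odd, ordered so that $\nu_1\le\nu_2\le\nu_3$. Put $x=\alpha^{(2)}$. Either $2x=0$ and $x$ satisfies the middle column below, in which case $\omega_2=1$, or $x$ appears in the last column with $k$ odd, in which case $\omega_2=2$. Congruences in the table are modulo 4.

| type $\nu_1\nu_2\nu_3$ | condition when $2x=0$ | $x$ of order 8 |
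|---|---|---|
| 000 | $x_i=x_j$ whenever $u_i\equiv u_j$ | |
| 001, 002 | $x_1=x_2$ | |
| 003 | $x_1=x_2=0$ | $(\frac12,\frac12,\frac k8)$ |
| 011 | $x_2=x_3$ if $u_2\equiv u_3$; otherwise $x_1+x_2+x_3=0$ | |
| 012 | no condition | |
| 013 | $x_1=0$ | $(\frac12,0,\frac k8)$, $(\frac12,\frac12,\frac k8)$ |
| 014 | $x_1=x_2=0$ | $(0,\frac12,\frac k8)$ |
| 022, 033 | $x_1=0$; also $x_2=x_3$ if $u_2\equiv u_3$ | |
| 023, 034 | $x_1=0$ | |

**(B3)** $|W\alpha|=\prod_p\omega_p$.

### New results

**Theorem 1.** *Let $a\in\mathcal C$ be integral, $h\in\mathbb Z^3$ and $N\ge1$. Then $(\star)$ holds for some periodic $d$ if and only if*

1. *for each prime $p\mid N$, the form $Q_a$ has no nontrivial zero in $h+N\mathbb Z_p^3$, and*
2. *$(a,h/N)$ folds to a basic pair.*

*In that case, whenever $r_a(n)\neq0$,*
$$d(n)=\prod_{p\mid N}\lim_{k\to\infty}\frac{\#\{x\bmod p^k:Q_a(x)\equiv n\bmod p^k,\ x\equiv h\bmod p^{v_p(N)}\}}{\#\{x\bmod p^k:Q_a(x)\equiv n\bmod p^k\}}.\tag{1}$$

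Call a pair *exact* if $\theta_X=\sum_{x\in X}q^{Q_a(x)}$ equals its Siegel–Weil average over the genus of $X$.

**Theorem 2.** *For $a\in\mathcal C$ the following are equivalent:*

- *(a) $(a,\alpha)$ is exact;*
- *(b) it folds to a pair of class number one;*
- *(c) it folds to a basic pair.*

*The implications (c)⇒(b)⇒(a) hold for every $a$.*

**Corollary 3.** *If $a\in\mathcal C$, $\gcd(h_1,h_2,h_3,N)=1$ and $(\star)$ holds, then $N$ divides one of $18,24,30,40,42$. All five values occur.*

The suggestion of [BK] is therefore true after folding. It is false without folding, as §5 shows. That section also gives new identities and a bijection requested in [BK].

## 2. Genus averages and the deduction of Theorem 1

Let $G=O(Q_a)$, $K_p=O(Q_a,\mathbb Z_p)$ and $K=\prod_pK_p$. The genus of $X$ is its orbit under $G(\mathbb A_f)$, and its stabilizer $K_X$ lies in $K$. The Siegel–Weil average is
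$$\theta_{\operatorname{gen}X}=\int_{G(\mathbb Q)\backslash G(\mathbb A_f)}\theta_{gX}\,dg,$$
taken with the invariant probability measure. Put
$$\Omega=K\alpha=\prod_p\Omega_p,\qquad \Omega_p=K_p\alpha^{(p)}.$$

If $a\in\mathcal C$, then $G(\mathbb A_f)=G(\mathbb Q)K$. Hence $\theta_{\operatorname{gen}X}$ is the mean of $\theta_{\mathbb Z^3+\beta}$ over $\beta\in\Omega$. The pair has class number one ("is one-class") when $G(\mathbb A_f)=G(\mathbb Q)K_X$. This is equivalent to $a\in\mathcal C$ and $\Omega=W\alpha$.

**Lemma 4.** *A pair is exact if and only if any given fold of it is exact.*

*Proof.* A fold replaces $X$ by $X\sqcup\tau X$ for a reflection $\tau\in W$. For (F1), $\tau$ negates $x_j$, and the new coordinate is $2x_j$. For (F2), $\tau$ negates $x_i+\epsilon x_j$, and the new coordinates are $x_i\pm\epsilon x_j$. So a fold doubles $\theta_X$, which is a classical theta identity. By invariance of $dg$, it also doubles $\theta_{\operatorname{gen}X}$. ∎

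**Proof that Theorem 2 implies Theorem 1.** Here write $X=h+N\mathbb Z^3$ and $Q=Q_a$. For a compact open set $Y\subset\mathbb Z_p^3$ and $m\ne0$, let
$$\delta_p(Y,m)=\lim_k p^k\operatorname{vol}\{x\in Y:Q(x)\equiv m\bmod p^k\}.$$
Since $Q$ is a submersion away from 0, this function of $m$ is locally constant, and it is positive exactly on $Q(Y)$. If $0\notin Y$, the same is true at $m=0$.

The Siegel–Weil formula for cosets [vdB; Sh, Theorem 1.5] states that, for $n>0$, the $n$th coefficient of $\theta_{\operatorname{gen}X}$ is
$$2\pi\sqrt{n/(a_1a_2a_3)}\ \prod_p\delta_p(X_p,n).$$
Comparing with the case $N=1$, this coefficient is $D(n)r_a(n)$, where $D=\prod_{p\mid N}D_p$ is the right side of (1). It is zero when $r_a(n)=0$.

Assume conditions 1 and 2. Then $X$ is exact, so $r_{a,h,N}=Dr_a$. If $0\notin X_p$, the compact set $Q(X_p)$ avoids 0, so $D_p=0$ near 0. If $0\in X_p$, then $Q$ is anisotropic at $p$. All vectors of sufficiently small norm then lie in $X_p$, so $D_p=1$ near 0. Give $D_p$ these same values where its denominator vanishes. Then $D_p$ is locally constant on $\mathbb Z_p$, so $D$ is periodic.

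Conversely, assume $(\star)$ with period $M$. Sum it over $n\le T$ with $n\equiv m\bmod (MN)^k$. Count lattice points as $T\to\infty$, and then let $k\to\infty$. For $m\ge1$ this gives
$$\prod_{p\mid MN}\delta_p(X_p,m)=d(m)\prod_{p\mid MN}\delta_p(\mathbb Z_p^3,m).\tag{2}$$
So $d(m)=D(m)$ when $r_a(m)\neq0$. Hence $X$ is exact, and condition 2 holds.

Suppose condition 1 fails at $p$. At each other prime $\ell\mid MN$, keep $m$ close to a fixed nonzero element of $Q(X_\ell)$. Then (2) shows that $\delta_p(X_p,m)$ is a constant multiple of $\delta_p(\mathbb Z_p^3,m)$ for all small $m\neq0$.

Let $Y$ be whichever of $X_p$ and $\mathbb Z_p^3\setminus X_p$ does not contain 0. It contains a zero of $Q$, so $\delta_p(Y,m)$ is a positive constant for small $m$. Therefore $\delta_p(\mathbb Z_p^3,\cdot)$ is constant near 0, and so is locally constant on $\mathbb Z_p$. Its Fourier transform $\int_{\mathbb Z_p^3}e(Q(x)/p^k)\,dx$, where $e(z)=e^{2\pi iz}$, must then vanish for large $k$. But for large $k$ it is a product of three nonzero Gauss sums, a contradiction. ∎

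## 3. Rigidity of exact pairs

**Proposition 5.** *Let $a\in\mathcal C$ and let $(a,\alpha)$ be exact. Then either it is one-class, or a nonempty sequence of folds takes it to a pair $(a',\alpha')$ with $a'\in\mathcal C$.*

Let $b$ be proportional to $(1/a_1,1/a_2,1/a_3)$. Duality preserves class numbers, so $b\in\mathcal C$. The fold (F1) multiplies $b_j$ by 4, and (F2) multiplies $b_i$ and $b_j$ by 2.

Let $\beta$ be uniformly distributed on $\Omega$, and put $y_j=2\cos2\pi\beta_j$. Call a function $F$ on $\Omega$ *fair* if $\mathbb EF=F(\alpha)$. Define
$$\vartheta(q,y)=\sum_{n\in\mathbb Z}e(nz)q^{n^2}=1+yq+(y^2-2)q^4+(y^3-3y)q^9+\cdots,\qquad y=2\cos2\pi z.$$
By Poisson summation, exactness means that every coefficient of
$$\sum_{\xi\in\mathbb Z^3}e(\beta\cdot\xi)q^{Q_b(\xi)}=\prod_j\vartheta(q^{b_j},y_j)\tag{3}$$
is fair. We use three observations.

- If $F$ is real and both $F$ and $F^2$ are fair, then $F$ has variance zero and is constant.
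- A factor of (3) that is constant on $\Omega$ may be cancelled.
- By Galois conjugation, $(a,t\alpha)$ is exact for every $t\in\hat{\mathbb Z}^\times$.

**Lemma 6.** *If $y_j$ is fair and $\alpha_j\ne\pm\frac14$, then $y_j$ is constant.*

*Proof.* Put $\gamma=\alpha_j$ and $\eta=\beta_j$, with $p$-parts $\gamma_p$ and $\eta_p$. The $\eta_p$ are independent and symmetric, and $\eta_p=\gamma_p$ has positive probability.

We first claim that, for a $p$-primary $c\neq\gamma_p$,
$$\Pr(\eta_p=c)\le\tfrac34,\qquad\text{and}\qquad\Pr(\eta_p=c)\le\tfrac23\ \text{ if }c=0.\tag{4}$$
The $K_p$-translates of the function $\beta\mapsto\beta_j-c$ on $\Omega_p$ lie in the $\mathbb Z_p$-module generated by $c$ and the three coordinate functions. By Nakayama's lemma, their span is generated by four of the translates, or by three if $c=0$. By transitivity, these have no common zero. All translates have equally many zeros, so (4) follows.

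Fairness and Galois conjugation give
$$\cos2\pi t\gamma=\prod_p\mathbb E\,e(t\eta_p)\qquad(t\in\hat{\mathbb Z}^\times).\tag{5}$$
The right side is unchanged when one component $t_p$ is negated. So for each $p$, either $2\gamma_p=0$ or $2\gamma_p=2\gamma$. Thus $2\gamma$ has $\ell$-power order for some prime $\ell$. Take $\ell=2$ if $2\gamma=0$.

Let $\rho(z)$ be the mean of $e(tz)$ over $t$. For $p$-primary $z$ it equals $1$, $-1/(p-1)$ or $0$, according as $z$ has order $1$, $p$ or more. Multiply (5) by $e(-t\gamma)$ and average over $t$:
$$\lambda:=\tfrac12(1+\rho(2\gamma))=\prod_pU_p,\qquad U_p=\mathbb E\rho(\eta_p-\gamma_p)\in(-1,1].$$
Here $\lambda>0$ because $\gamma\neq\pm\frac14$. By symmetry $U_\ell=\mathbb EF(\eta_\ell)$, where
$$F(z)=\tfrac12\bigl(\rho(z-\gamma_\ell)+\rho(z+\gamma_\ell)\bigr).$$
The function $F$ equals $\lambda$ at $\pm\gamma_\ell$ and lies in $[-1/(\ell-1),0]$ elsewhere.

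If $U_\ell>0$, it follows that $U_\ell=\lambda$ and $U_p=1$ for all $p\ne\ell$. Then $\eta=\pm\gamma$ always, as required.

Suppose $U_\ell<0$. Then $U_\ell\le-\lambda$, so $F<-\lambda$ somewhere. For $\ell=2$ this is impossible: either $\lambda=1$, or $\lambda=\frac12$ and $F\ge-\frac12$. For odd $\ell$ we have $\lambda=\frac12$ or $\lambda=\frac{\ell-2}{2\ell-2}$. This forces $\ell=3$, $\gamma_3=\pm\frac13$ and $\lambda=\frac14$. Then $F$ is negative only at 0, where it equals $-\frac12$. So $|U_3|<\frac13$ by (4). Some other $U_p$ is negative, and it satisfies $|U_p|\le\frac34$, by (4) when $p=2$ and trivially when $p\ge5$. Hence $\lambda<\frac14$, a contradiction. ∎

For two variables with sum $S$ and product $P$, the coefficients of $q,q^2,q^4,q^8$ in $\vartheta(q,y_i)\vartheta(q,y_j)$ are
$$S,\qquad P,\qquad S^2-2P-4,\qquad P^2-2S^2+4P+4.\tag{6}$$
If these are fair, then $S$ and $P$ are constant.

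Similarly, let $z_1,z_2,z_3$ be real functions on $\Omega$ with elementary symmetric functions $s_1,s_2,s_3$, and suppose that $\prod_j\vartheta(q,z_j)$ has fair coefficients. The coefficients of $q,q^2,q^3,q^4,q^8,q^{12}$ show that
$$s_1,\quad s_2,\quad s_3,\quad s_1^2-2s_2,\quad s_2^2-2s_1s_3,\quad s_3^2$$
are fair. So $s_1$ and $s_3$, and then $s_2$, are constant. That is,
$$\text{the multiset }\{z_1,z_2,z_3\}\text{ is constant.}\tag{7}$$

**Lemma 7.** *If some $y_k$ is constant, then either $\Omega=W\alpha$, or $b_j=4b_i$ and $\alpha_i=\pm\frac14$ for some $i,j$.*

*Proof.* Cancel the $k$th factor of (3). Then $\vartheta(q,y_i)\vartheta(q^c,y_j)$ has fair coefficients, where $c=b_j/b_i\ge1$. If $c=1$, then (6) gives $\Omega=W\alpha$. If one of $y_i,y_j$ is constant, cancel it too. The other and its square are then fair, and again $\Omega=W\alpha$.

So assume that $c>1$ and that neither $y_i$ nor $y_j$ is constant. The coefficient of $q$ is $y_i$, so $\alpha_i=\pm\frac14$ by Lemma 6. The coefficient of $q^4$ cannot be $y_i^2-2$, so $c\in\{3,4\}$.

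Suppose $c=3$. Then $y_j$ is fair, so $\alpha_j=\pm\frac14$. The coefficient of $q^{16}$ is a sum of six roots of unity, all equal to 1 at $\alpha$. Hence they all equal 1 throughout $\Omega$. This gives $4\beta_i=0$ and $2\beta_i=2\beta_j$. At such points the fair coefficient $y_i^2-2+y_iy_j$ of $q^4$ equals $-2$, except that it equals 6 at $(0,0)$ and $(\frac12,\frac12)$. So $(\beta_i,\beta_j)$ is always $(\pm\frac14,\pm\frac14)$, $(0,\frac12)$ or $(\frac12,0)$.

By transitivity, all fibres of the doubling map $\Omega\to2\Omega$ have the same size. Put $\kappa=2$ if $\alpha_k=\pm\frac14$, and $\kappa=1$ otherwise. The fibre containing $\alpha$ has $4\kappa$ points. A fibre with $2\beta_i=0$ has at most $2\kappa$ points, so there is no such fibre. Thus $y_i=0$ throughout, a contradiction. ∎

**Lemma 8.** *If $a=(9,3,1)$ or $(6,3,2)$, and $\gamma\ne\pm\frac14$, then $(a,(\frac14,\frac14,\gamma))$ is not exact.*

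*Proof.* By the theorems of Hasse–Minkowski and Witt, a positive rational represented by every $X_p$ is represented in the genus of $X$. If $X$ is exact, it is therefore represented by $X$. We exhibit a failure of this in each case.

With $T(x)=2x^2+x$, the two cosets take the values
$$f_1=\tfrac34+\tfrac32(3T(x)+T(y))+(z+\gamma)^2,\qquad f_2=\tfrac9{16}+\tfrac32(2T(x)+T(y))+2(z+\gamma)^2.$$
Let $m\ne4$ be the order of $\gamma$. By Galois conjugation we may take $\gamma=1/m$, except that we take $\gamma=0$ for $m=1$ and $\gamma=\frac7{16}$ for $m=16$. The minimum $\mu$ is attained at the origin. Hensel's lemma gives the following facts.

- For $p\nmid6m$, both polynomials represent all of $\mathbb Z_p$.
- $T(\mathbb Z_2)=\mathbb Z_2$.
- If $2\gamma\notin\mathbb Z_p$, then $z^2+2\gamma z$ takes every value in $2\gamma\mathbb Z_p$.
- If $3\nmid m$, then $f_1$ represents $1+3\mathbb Z_3$, and $f_2$ represents $3\mathbb Z_3$ and $2+3\mathbb Z_3$.

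Let $m'$ be the order of $4\gamma$ for $f_1$, and of $8\gamma$ for $f_2$. If $m'>1$, these facts show that $\mu-\frac3{2m'}$ is represented at every $p$. It lies strictly between 0 and $\mu$, so it is not represented globally.

Five cases have $m'=1$. For $f_1$ with $\gamma=0,\frac12$, take $\frac14,4$ respectively. For $f_2$ with $\gamma=0,\frac12,\frac18$, take $\frac{17}{16},\frac9{16},\frac3{32}$ respectively. Each lies in $\mu+\frac12\mathbb Z$ and is represented 3-adically, hence at every $p$. None is represented globally, since $T(\mathbb Z)=\{0,1,3,6,\dots\}$. ∎

**Proof of Proposition 5.** Suppose that the pair is not one-class and that no nonempty sequence of folds leads into $\mathcal C$. Then:

**(A)** Not all $\alpha_j$ equal $\pm\frac14$. Otherwise three folds return $a$, up to scaling.

**(B)** If $b_j=4b_i$, then $\alpha_i\neq\pm\frac14$. Indeed, the members of $\mathcal C$ with a ratio 4 are

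> (1,1,4), (1,2,4), (1,2,8), (1,3,4), (1,3,12), (1,4; 4,6,8,12,24), (1,6,24), (2,3,8), (2,3,12), (3,4,12), (3,8,12),

and in each case multiplying $b_i$ by 4 gives a member of $\mathcal C$.

**(C)** No $y_j$ is constant. This follows from (B) and Lemma 7.

Order the coordinates so that $b_1\le b_2\le b_3$.

*Case I: $b_1<b_2$.* Here $y_1$ is fair, so $\alpha_1=\pm\frac14$ by Lemma 6. Since $y_1^2$ is not fair, $Q_b(\xi)=4b_1$ has a solution other than $(\pm2,0,0)$. Hence one of $b_2,b_3,b_2+b_3$ equals $3b_1$ or $4b_1$. By (B), neither $b_2$ nor $b_3$ equals $4b_1$.

If $b_2=b_3$, then $b$ is $(1,2,2)$, $(1,3,3)$ or $(2,3,3)$. Folding the first coordinate gives $(1,1,2)$, $(3,3,4)$ or $(3,3,8)$. These lie in $\mathcal C$, a contradiction.

If $b_2<b_3$, the list leaves

> (1,2,3), (1,3; 6,9,10,12,18,30), (2,3,6), (2,5,6), (2,6; 9,15), (5,6,15).

In each case $b_2/b_1$ is not a square. So $y_2$ is fair and $\alpha_2=\pm\frac14$. Now (B) excludes $(1,3,12)$, and Lemma 8 with (A) excludes $(1,2,3)$ and $(1,3,9)$. In the remaining cases $b_1X^2+b_2Y^2$ does not represent $b_3$. So $y_3$ is fair and $\alpha_3=\pm\frac14$, contradicting (A).

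*Case II: $b=(1,1,c)$ with $c\ge1$ rational.* Put $S=y_1+y_2$ and $P=y_1y_2$. If both are constant, cancellation makes $y_3$ constant, contradicting (C). Also, (F2) applies to the first two coordinates exactly when $S(\alpha)=0$. We go through all values of $c$ in the list.

- **$c=1$.** By (7), $\Omega=W\alpha$, contrary to assumption.

- **$c\in\{\frac43,\frac73,\frac83,5,9,12,21,24\}$.** All vectors of norm $1,2,4$ or $8$ have $\xi_3=0$. By (6), $S$ and $P$ are constant.

- **$c\in\{\frac32,3,6\}$.** Here $y_3$ is fair, so $\alpha_3=\pm\frac14$. Then (F1) gives $(1,1,4c)\in\mathcal C$.

- **$c=8$.** We have $S(\alpha)\ne0$, since otherwise (F2) gives $(1,1,4)$. The first three expressions in (6) are fair, so $S$ is constant and $P$ is fair. The coefficient of $q^9$ is $S(S^2-3P-3+y_3)$, so $y_3$ is fair. The coefficient of $q^8$ is $y_3$ plus the last expression in (6). Hence $P$ is constant.

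- **$c=2$.** We have $S(\alpha)\neq0$, since otherwise (F2) gives $(1,1,1)$. The vectors of even norm form a lattice with orthogonal basis $(1,\pm1,0),(0,0,1)$, all of norm 2. Put $z_\pm=2\cos2\pi(\beta_1\pm\beta_2)$. By (7), the multiset $\{z_+,z_-,y_3\}$ is constant. Moreover
$$P=z_++z_-=\text{const}-y_3,\qquad S^2=(2+z_+)(2+z_-).$$
The coefficients of $q,q^3,q^7$ are $S$, $Sy_3$ and $Sy_3(P-2)$. So $Sf(y_3)$ is fair for every polynomial $f$ of degree at most 2. Since $y_3$ takes at most three values, we may take $f(y_3)$ to be the indicator of $E=\{y_3=y_3(\alpha)\}$. On $E$ we have $|S|=|S(\alpha)|$. Hence $|S(\alpha)|\le|S(\alpha)|\Pr(E)$, and $y_3$ is constant.

- **$c=4$.** The vectors of even norm form a lattice with orthogonal basis $(1,\pm1,0),(0,0,1)$, of norms $2,2,4$. Apply the argument for $c=2$ to $(\beta_1+\beta_2,\beta_1-\beta_2,\beta_3)$. The role of $S$ is played by $z_++z_-=y_1y_2$, which is nonzero at $\alpha$ by (B). Again $y_3$ is constant.

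Every case gives a contradiction. ∎

## 4. Pairs of class number one

Call a pair *reduced* if no fold applies to it. Put $\Phi=\{\beta\in W\alpha:2\beta=2\alpha\}$.

**Lemma 9.** *A pair is reduced if and only if $\Phi=\{\alpha\}$. Every one-class pair folds to a reduced one-class pair.*

*Proof.* Put $i$ and $j$ in the same block if $a_i=a_j$ and $2\alpha_i=\pm2\alpha_j$. After sign changes, $2\alpha_j$ is constant on each block. The set $\Phi$ is the orbit of $\alpha$ under the stabilizer of $2\alpha$ in $W$, so it is a product over the blocks. A block with entries $\pm\frac14$ contributes all choices of signs. Any other block has entries in a set $\{\gamma,\gamma+\frac12\}$ and contributes their permutations. This proves the first assertion.

Now let the pair be one-class and not reduced. Since $W\alpha=\Omega$, the group $K_X$ preserves $\Phi$.

If $|\Phi|\ne3$, then $X'=\bigcup_{\beta\in\Phi}(\mathbb Z^3+\beta)$ is obtained from $X$ by folds on disjoint sets of coordinates, and $K_X\subset K_{X'}$.

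If $\Phi=\{\alpha,\beta,\beta'\}$, then a transposition $w\in W$ fixes $\alpha$ and swaps $\beta$ with $\beta'$. The coset $X'=X\cup(\mathbb Z^3+\beta)$ is an (F2) fold of $X$, and $K_X\subset\{1,w\}K_{X'}$.

In both cases $G(\mathbb A_f)=G(\mathbb Q)K_{X'}$, so $X'$ is one-class. Repeat until the pair is reduced. ∎

**Proposition 10.** *Every reduced one-class pair is basic. Every basic pair is one-class.*

*Proof.* We show that reduced one-class pairs satisfy (B1) and (B2), and that (B1) and (B2) imply $|\Omega_p|=\omega_p$. Condition (B3) then says exactly that $\Omega=W\alpha$.

Fix $p$, and put $\nu_j=v_p(a_j)$. For $k\in K_p$ we have $(k^{-1})_{ji}=k_{ij}a_i/a_j$. Hence
$$k_{ij}\in(a_j/a_i)\mathbb Z_p.\tag{8}$$
Let $i\ne j$ with $\nu_i\le\nu_j$, and put $D=a_j/a_i$. When $w^2+Dt^2=1$ in $\mathbb Z_p$, the group $K_p$ contains the rotation
$$R_{ij}(t):(x_i,x_j)\mapsto(wx_i-Dtx_j,\ tx_i+wx_j).$$
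We take $w\equiv1$ modulo $p$, or modulo 4 if $p=2$. Write $R_{ij}(t)=w+tA$ with $A^2=-D$. Then
$$R_{ij}(t)-1=\Bigl(1+\frac{tA}{w+1}\Bigr)tA,$$
and the first factor has unit determinant $2/(w+1)$. So, for $p$ odd or $t$ even,
$$R_{ij}(t)\text{ fixes }x\in(\mathbb Q_p/\mathbb Z_p)^3\iff tx_i=Dtx_j=0.\tag{9}$$

*Odd $p$.* By (8), $K_p$ is block triangular modulo $p$, with blocks given by equal $\nu_j$. Let $H$ be the kernel of reduction to the diagonal blocks. It is a normal pro-$p$ subgroup. It contains $R_{ij}(1)$ if $\nu_i<\nu_j$, and $R_{ij}(p)$ if $\nu_i=\nu_j$.

For a one-class pair, the $H$-orbits in $\Omega_p$ have a common $p$-power size dividing $|W|$. Thus $H$ fixes $\alpha^{(p)}$, unless $p=3$ and $a=(1,1,1)$. Now (9) gives (B1), because $(1,1,9)$ at $p=3$ is the only case in the list where one $\nu_j$ exceeds both others by at least 2.

In the excepted case, suppose that $\alpha^{(3)}$ has order $3^r\ge9$, attained in its first coordinate. Then $R_{12}(3^{r-1})$ and $R_{13}(3^{r-1})$ translate it by independent 3-torsion vectors, and they fix all 3-torsion vectors. So its $H$-orbit has size divisible by 9, which does not divide 48. Thus (B1) holds here too.

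Conversely, assume (B1) with $\alpha^{(p)}=v/p$. By (8), $K_p$ preserves $\mathbb F_p^J$ and acts on it through $O(\bar Q)$. This action gives all of $O(\bar Q)$, since reflections lift. Witt's theorem then gives $|\Omega_p|=\omega_p$. For $a=(1,1,9)$ and $p=3$ we have $9\mid k_{13},k_{23}$ and $k_{33}^2\equiv1\bmod9$. So the exceptional orbit has size 2.

*The group $K_2$ is generated by reflections.* This is a special case of [OP]; we include a proof. Let $B$ be the bilinear form with $B(x,x)=Q_a(x)$. Let $a_1$ be odd, $k\in K_2$ and $f=k\mathbf e_1$. Then $Q_a(\mathbf e_1\mp f)=2a_1(1\mp f_1)$.

If $f_1$ is even, the reflection in $\mathbf e_1-f$ is integral. Suppose $f_1$ is odd. Then $a_jf_j$ is even for $j\neq1$. Otherwise, since $Q_a(f)$ is odd, all three $a_jf_j$ would be odd. This would give $B(f,x)\equiv Q_a(x)\bmod2$ for all $x$, a property that $\mathbf e_1$ lacks. So $B(\mathbf e_1\mp f,\cdot)$ is even. For one choice of sign $Q_a(\mathbf e_1\mp f)$ has valuation 2, and that reflection is integral.

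In both cases an integral reflection takes $f$ to $\pm\mathbf e_1$. Now induct on the rank, rescaling $\mathbf e_1^\perp$.

From here on, put $x=\alpha^{(2)}$ and order the coordinates as in (B2). For a reduced one-class pair, Lemma 9 gives
$$\text{no }k\in K_2\text{ moves }x\text{ by an element of order }2.\tag{10}$$

*The case $2x=0$.* By (10), it suffices to show that the middle column of the table describes the 2-torsion vectors fixed by $K_2$.

Let $v$ be primitive, with $B(v,\mathbb Z_2^3)=2^s\mathbb Z_2$. The reflection in $v$ is integral and nontrivial modulo 2 exactly when $Q_a(v)$ has valuation $s+1$. Write $v_j=2^{\max(s-\nu_j,0)}w_j$ and $I=\{j:w_j\text{ odd}\}$. The data $(I,s)$ that occur are those with
$$\min_I\nu_j\le s\le\max_I\nu_j,\qquad\sum_{j\in I}2^{|\nu_j-s|}u_j\equiv2\pmod4.$$
The corresponding reflection fixes $x$ if and only if $\sum_{j\in I,\ \nu_j\le s}x_j=0$.

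The case $|I|=1$ is impossible. The case $|I|=2$ gives two kinds of condition:

- $x_i=x_j$, when $\nu_i=\nu_j$ and $u_i\equiv u_j\bmod4$;
- $x_i=0$, when some $\nu_j\ge\nu_i+3$.

The case $|I|=3$ adds only the following:

- $x_1=x_2$, for type 001 with $u_1\not\equiv u_2$ (take $s=0$) and for type 002 (take $s=1$);
- $x_1+x_2+x_3=0$, for type 011 with $u_2\not\equiv u_3$ (take $s=1$);
- $x_1=0$, for type 022 (take $s=1$).

Together these are the middle column.

*The case $2x\ne0$: necessity.* By (10), applied to sign changes, no $x_j$ has order 4.

Every $k\in K_2$ with $k\equiv1\bmod4$ fixes $x$. Indeed, $(k+1)/2$ is invertible, so squaring $k$ halves the order of a nonzero $(k-1)x$. Repeated squaring would contradict (10).

By (9) with $t=4$, we get $4x_i=0$ whenever $\nu_i\le\nu_j$ for some $j\ne i$. Thus $2x_1=2x_2=0$, $\nu_3>\nu_2$, and $x_3$ has order at least 8. In particular, every point of $\Omega_2=Wx$ has third coordinate $\pm x_3$.

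For $i=1,2$ put $g_i=\nu_3-\nu_i$. Apply $R_{i3}(t)$, with $t=2$ if $g_i\le2$ and $t=1$ otherwise. We get $tx_i+wx_3=\pm x_3$. The minus sign is impossible, since $(w+1)x_3$ has order at least 4. As $v_2(w-1)=v_2(Dt^2)-1$, the values $g_i=1,2,3,4$ give respectively
$$4x_3=0,\qquad 8x_3=0,\qquad 4x_3=x_i,\qquad 8x_3=x_i.$$
So the type is 002, 003, 013 or 014, and $x_3$ has order 8. In the last three types, $x$ is as in the table.

It remains to exclude type 002. If $u_1\equiv u_2\bmod 4$, the reflections in $(1,1,0)$ and $(1,1,1)$ move $x$ by $(x_1+x_2)(1,1,0)$ and $(x_1+x_2+\frac12)(1,1,1)$. One of these contradicts (10). If $u_1\not\equiv u_2$, the reflection in $(2,2,1)$ adds $\frac12$ to $x_1$. But the $a_j$ are then distinct, so $W$ fixes $x_1$. This contradicts $\Omega_2=Wx$.

*The case $2x\ne0$: sufficiency.* Let $x$ be in the last column, let $k\in K_2$, and put $D_i=a_3/a_i$. Orthogonality gives
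$$k_{33}^2+\sum_{i=1}^2D_ik_{3i}^2=1=k_{33}^2+\sum_{i=1}^2D_i(k_{i3}/D_i)^2.$$
In type 013, reduction modulo 8 shows that $k_{32}$ and $k_{23}/D_2$ are even. With (8), this gives $8\mid k_{13},k_{23}$ in all three types.

Put $\kappa=\sum_{g_i=3}k_{3i}$. Reduction modulo 16 gives $k_{33}\equiv\pm(1+4\kappa)\bmod8$. Hence $(kx)_3=\kappa/2+k_{33}x_3=\pm x_3$.

The upper left block of $k$ is invertible and preserves $a_1X^2+a_2Y^2$ modulo 8. Modulo 2 it is therefore a permutation matrix if $\nu_2=0$, and the identity if $\nu_2=1$. In both cases it fixes $(x_1,x_2)$. Thus $\Omega_2=\{\pm x\}$. ∎

**Proof of Theorem 2.** Proposition 10 gives (c)⇒(b), and Lemma 4 gives (b)⇒(a). Repeated use of Proposition 5 and Lemma 4 gives (a)⇒(b). Lemma 9 and Proposition 10 give (b)⇒(c). ∎

## 5. Conductors and examples

**Proof of Corollary 3.** Let $(a,h/N)$ fold in $r$ steps to the basic pair $(a',\alpha')$. Then $\alpha'$ has at least $r$ coordinates equal to $\frac12$. Folding does not change $X_p$ for odd $p$. In particular, the odd part $m$ of $N$ is the odd part of the order of $\alpha'$.

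Let $p\mid m$. By condition 1 of Theorem 1 and Hensel's lemma, $\bar Q(v)\neq0$ in (B1). If $p\nmid a_1'a_2'a_3'$, then $\omega_p=p(p\pm1)$ divides $|W|$. This forces $p=3$ and $a'=(1,1,1)$. The list now gives $m\in\{1,3,5,7,9,15,21\}$.

*If $m\in\{7,9,21\}$, then $4\nmid N$.* By the list, the primitive triples $a$ and $a'$ have only odd entries. A fold divides the determinant by 4, while rescaling multiplies it by a cube. So $3\mid r$. Since $\alpha'\ne(\frac12,\frac12,\frac12)$, we have $r=0$, and (B2) applies.

*If $m=15$, then $4\nmid N$.* Here $|W|=8$. If 5 divides two entries of $a'$, then $\omega_5=6$, which is impossible. For $a'=(1,3,30)$ or $(2,6,15)$ we have $\omega_3\omega_5=8$. But the odd part of $\alpha'$ is supported on two coordinates, so it has at most four $W$-images, which is again impossible. Thus $a'=(1,3,10)$ or $(2,5,6)$, and only $\alpha'_1$ can equal $\frac12$. Undoing a fold would give $a=(4,3,10)$ or $(8,5,6)$, neither of which is in $\mathcal C$. So $r=0$, and (B2) applies.

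*In all cases $16\nmid N$.* Undoing (F1) turns $\frac12$ into $\pm\frac14$. Undoing (F2) needs two equal coefficients, with entries $(\frac12,\gamma)$. It doubles these coefficients and produces entries whose doubles are $\frac12\pm\gamma$.

Suppose the 2-part of $\alpha'$ has order at most 2. Reaching order 16 needs three steps, each doubling the order. So $\alpha'=(\frac12,\frac12,\frac12)$, and the steps undo (F1), (F2), (F2) in that order. This forces $a'=(1,4,8)$, contrary to (B2).

Suppose the 2-part has order 8. Then $r\le2$, and we must undo (F2) on the third coordinate together with a coordinate equal to $\frac12$. The coefficient of the latter has at most been doubled beforehand. It cannot equal $a_3'$, since $\nu_3-\nu_2\ge2$.

This proves the divisibility. For sharpness, the following satisfy condition 1 and are basic:

- $a=(1,1,9)$, $h=(9,9,1)$, $N=18$;
- $a=(2,3,8)$, $h=(12,4,3)$, $N=24$;
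- the first three rows of the table below. ∎

**New identities.** Formula (1) gives the following, with $d=0$ outside the stated progression. None appears in the tables of the arXiv version of [BK]. Those tables also omit the form $(1,10,30)$, which Theorem 1 covers.

| $a$ | $h$ | $N$ | $n$ | $d(n)$ |
|---|---|---|---|---|
| (1,3,10) | (15,5,3) | 30 | $390\bmod1800$ | $1/6$ |
| (1,5,8) | (20,4,5) | 40 | $680\bmod3200$ | $1/4$ |
| (3,7,7) | (7,3,9) | 42 | $777\bmod3528$ | $1/16$ |
| (1,2,8) | (2,0,3) | 12 | $76\bmod96$ | $1/24$ |

The last pair folds twice to the basic pair $((1,1,1),(\frac16,\frac12,\frac12))$. It is not one-class, because $|\Omega_3|=6$ does not divide $|W|=8$. So folding cannot be omitted from the theorems.

**A bijection.** Bringmann and Kane asked for a combinatorial proof that, for $a=(1,2,2)$, the classes $(1,0,3)$ and $(3,1,2)$ modulo 6 have the same representation numbers. Both fold to $((1,1,1),(\frac16,\frac12,\frac12))$. Comparing the two folds gives the map
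$$(x,y,z)\mapsto\Bigl(y-z,\ \frac{\epsilon(y+z)-x}2,\ \frac{\epsilon(y+z)+x}2\Bigr),$$
where $\epsilon=\pm1$ is chosen to make the middle entry odd. It preserves $x^2+2y^2+2z^2$ and sends the first class to the second. It is bijective, because in the inverse direction $\epsilon$ is determined by requiring $y$ to be even.
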